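\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ty}[2]{\{#1\}\mbox{-}\{#2\}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\tok}{\mathsf{tok}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sub}{\triangleleft}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{The Decision Problem for Separation-logic Typing\\ and Higher-order Frame Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when higher-order frame rules can be applied by an algorithm. In the separation-logic type system of Birkedal, Torp-Smith and Yang, subtyping with quantifier-free assertions is undecidable at third order. It becomes decidable at second order, with precise invariants, or with intuitionistic assertions. If assertions can state the contents of an unnamed cell, every sound extension of the system is undecidable already at second order. On the positive side, it is decidable whether a higher-order recursive program with dynamic allocation and finite data has an intuitionistic proof, with no restriction on the invariants of that proof.
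\end{abstract}

\section{Introduction}

Separation logic~\cite{IO01,Rey02} owes much of its practical success to the fact that its frame rule can be applied mechanically. At a procedure call, a tool removes the precondition from the current state and keeps the remainder as the frame~\cite{BCO05,CDOY11}. Modules and higher-order procedures call for stronger rules. The second-order frame rule of O'Hearn, Yang and Reynolds~\cite{OYR04} hides the invariant of a module from its clients. Birkedal, Torp-Smith and Yang~\cite{BTY06} obtained frame rules of all orders, in a system where specifications are types and frame rules are subtypings. The semantics of such rules has since been studied in depth~\cite{BY08,Pot08,SBRY11}. To our knowledge, however, it has remained unknown whether this type system has a type checker, even when entailment between assertions is decidable.

The purpose of this paper is to answer that question, and to find out what makes the automation of these rules possible or impossible. We start from \emph{ground} assertions, the quantifier-free assertions about fixed addresses and values, for which entailment is decidable. We prove three results.

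The first locates a boundary. Subtyping between types of order three with ground assertions is undecidable, although these types contain no recursion or polymorphism (Theorem~\ref{thm:third}). It makes no difference whether hidden invariants are ground, first-order or arbitrary predicates. Each of three restrictions restores decidability on its own (Theorem~\ref{thm:dec}): stopping at order two, allowing only precise invariants, or using only intuitionistic assertions. Thus the rules introduced in~\cite{BTY06} are harder than the rule they generalize. Moreover, precision, which is imposed there for the sake of the conjunction rule, also yields an algorithm.

The second result does not depend on the choice of proof rules. Add the two assertions $\exists x.\,x\mapsto1$ and $\exists x.\,x\mapsto2$ to the ground language. Then no decidable relation contains the derivable second-order subtypings and consists only of sound ones (Theorem~\ref{thm:ext}).

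The third result concerns whole programs. Consider programs with recursion at all types, allocation and disposal, in which pointers can be passed and captured but cells hold values from a finite set. It is decidable whether such a program has a proof with intuitionistic assertions (Theorem~\ref{thm:inf}). The proof may use arbitrary, even non-computable, specifications and invariants, and the user need supply none of them. This contrasts with correctness itself: for Algol-like languages of this kind, halting is undecidable even over finite data~\cite{Cla79}.

Here is the intuition behind the boundary. A subtyping derivation amounts to a solution of finitely many entailments in which the frames are unknown. Up to order two, each side of an entailment contains at most one unknown. At order three, the separating conjunction of two unknowns appears. An imprecise invariant can own unnamed cells, and so represents a set of natural numbers, and separating conjunction adds such sets. Constraints with addition of unknown sets can simulate machines, as Je\.z and Okhotin discovered~\cite{JO10}. The decision procedures rest on a converse fact: unnamed cells are good for nothing but counting. We prove it by averaging over addresses with an ultrafilter, an operation that commutes with separating conjunction.

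Section~\ref{sec:assert} fixes the storage model and the classes of assertions. Section~\ref{sec:types} recalls the type system and gives a normal form for subtyping. Section~\ref{sec:undec} proves the two undecidability theorems, and Section~\ref{sec:dec} treats the decidable cases. Section~\ref{sec:inf} is about type inference. We end with related work and with the questions that we leave open.

\section{Storage Model and Classes of Assertions}\label{sec:assert}

A \emph{heap} is a finite partial function from locations, which are positive integers, to integers. We write $|h|$ for the number of cells of $h$, and $h\cdot h'$ for the union of heaps with disjoint domains. A \emph{predicate} is a set of heaps. The predicate $\emp$ contains only the empty heap, $\true$ contains all heaps, and
\[
p*q=\{h\cdot h'\mid h\in p,\ h'\in q,\ \dom(h)\cap\dom(h')=\emptyset\}.
\]
Predicates form a commutative monoid under $*$, and $*$ distributes over unions. We identify closed assertions with the predicates they denote.

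The \emph{first-order} assertions are those of~\cite{BTY06}. They are built from $E=E'$, $E\mapsto E'$, $\emp$ and $\true$ by $*$, the Boolean connectives and integer quantifiers, where expressions use variables, $0$, $1$, $+$ and $-$. The \emph{ground} assertions are
\[
P::=c\mapsto v\mid c\mapsto{-}\mid\emp\mid\true\mid P*P\mid P\wedge P\mid P\vee P\mid\neg P,
\]
where $c\ge1$ and $v$ are numerals. The ground assertion
\[
\one=\neg\emp\wedge\neg(\neg\emp*\neg\emp)
\]
holds of the heaps with exactly one cell. For $X\subseteq\N$, let $\one^X$ be the set of heaps whose size lies in $X$. Then $\one^X*\one^Y=\one^{X+Y}$, where $X+Y=\{x+y\mid x\in X,y\in Y\}$.

We write $[c]$ both for $c\mapsto0$ and for the only heap that satisfies it. Note that $[c]*[c]=\emptyset$. An assertion is \emph{bounded} if it is a finite disjunction of separating conjunctions of assertions $[c]$ and $\one$. Empty disjunctions and conjunctions are allowed.

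A predicate $p$ is \emph{intuitionistic} if $p*\true=p$. It is \emph{precise} if every heap has at most one subheap in $p$. An \emph{invariant class} is a set of predicates that contains $\emp$ and is closed under $*$. Examples are the class $\mathsf{All}$ of all predicates, the classes $\mathsf{FO}$ and $\mathsf{Grd}$ of first-order and ground assertions, and the class $\mathsf{Prec}$ of precise first-order assertions.

\section{Type System}\label{sec:types}

We recall the system of~\cite{BTY06}. Its types are
\[
\theta::=\ty pq\mid\theta\to\theta\mid\Pi_i\theta\mid\theta\otimes r.
\]
Assertions may depend on the integer variables in scope, and inclusions between them are required in all environments. Triples have \emph{order} $1$, the order of $\sigma\to\tau$ is $\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau)$, and $\Pi$ and $\otimes$ do not change the order.

Subtyping $\preceq$ is the least preorder that is preserved by $\Pi_i$, by $-\otimes r$ and by $\to$ (contravariantly on the left), and that satisfies the following, where $\simeq$ means subtyping in both directions:
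\begin{gather*}
\ty pq\preceq\ty{p'}{q'}\ \text{ if } p'\subseteq p \text{ and } q\subseteq q',
\qquad\theta\preceq\theta\otimes r,\\
\ty pq\otimes r\simeq\ty{p*r}{q*r},\qquad(\theta\otimes r)\otimes r'\simeq\theta\otimes(r*r'),\\
(\sigma\to\tau)\otimes r\simeq\sigma\otimes r\to\tau\otimes r,\qquad
(\Pi_i\theta)\otimes r\simeq\Pi_i(\theta\otimes r)\ \text{ ($i$ not free in $r$)}.
\end{gather*}
The axiom $\theta\preceq\theta\otimes r$, for $\theta$ of order $n$, is the $n$-th order frame rule. We write $\preceq_\cA$ when all predicates to the right of $\otimes$ must come from the invariant class $\cA$. The main system of~\cite{BTY06} uses $\preceq_{\mathsf{FO}}$, and the system with the conjunction rule uses $\preceq_{\mathsf{Prec}}$.

Terms are those of the call-by-name $\lambda$-calculus with annotated abstractions $\lambda x{:}\theta.M$, integer abstraction and application for $\Pi_i$, and a fixpoint operator at every type. They have the usual typing rules, including subsumption. Commands are typed as follows, where $i$ is fresh:
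\[
\begin{array}{ll}
\mathsf{skip}:\ty pp\\
\mathsf{free}(E):\ty{E\mapsto-}{\emp}\\
{[E]}:=E':\ty{E\mapsto-}{E\mapsto E'}\\
M;M':\ty pq&\text{if } M:\ty p{p'},\ M':\ty{p'}q\\
\mathsf{ifz}\,E\,M\,M':\ty pq&\text{if } M:\ty{p\wedge E{=}0}q,\ M':\ty{p\wedge E{\ne}0}q\\
\mathsf{let}\ i=\mathsf{new}\ \mathsf{in}\ M:\ty pq&\text{if } M:\ty{i\mapsto-*p}q\\
\mathsf{let}\ i=[E]\ \mathsf{in}\ M:\ty{\exists i.\,E\mapsto i*p}q&\text{if } M:\ty{E\mapsto i*p}q.
\end{array}
\]
In the last rule, $p$ may depend on $i$. Since $x{:}\theta\vdash x:\theta'$ is derivable exactly when $\theta\preceq\theta'$, type checking is at least as hard as subtyping.

\subsection{Normal Form for Subtyping}

For a type $\theta$ without $\otimes$, let $\theta\circ r$ be the result of replacing every triple $\ty pq$ in $\theta$ by $\ty{p*r}{q*r}$. Let $\nf(\theta)$ be the type obtained by evaluating each $\otimes$ as $\circ$. The distribution rules give $\theta\simeq\nf(\theta)$. Define a relation $\sub$ on types without $\otimes$ by recursion on their common shape:
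\[
\begin{array}{rcl}
\ty pq\sub\ty{p'}{q'}&\iff&\exists r\in\cA.\ p'\subseteq p*r\text{ and }q*r\subseteq q',\\
\sigma\to\tau\sub\sigma'\to\tau'&\iff&\exists r\in\cA.\ \sigma'\sub\sigma\circ r\text{ and }\tau\circ r\sub\tau',\\
\Pi_i\tau\sub\Pi_i\tau'&\iff&\tau\sub\tau'\text{ in the scope extended with $i$}.
\end{array}
\]
We call the predicates $r$ \emph{witnesses}.

\begin{lem}\label{lem:basic}
The relation $\sub$ is a preorder. For $r\in\cA$, we have $\theta\sub\theta\circ r$, and $\theta\sub\theta'$ implies $\theta\circ r\sub\theta'\circ r$.
\end{lem}
\begin{proof}
Each claim is proved by induction on shapes, and the case of $\Pi$ is immediate. Reflexivity holds with the witness $\emp$. The witnesses for $\theta\sub\theta'$ also serve for $\theta\circ r\sub\theta'\circ r$, since $*$ is commutative and monotone. If $\theta\circ r\sub\theta'$ has outermost witness $s$, then $\theta\sub\theta'$ has outermost witness $r*s$. With reflexivity this gives $\theta\sub\theta\circ r$.

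For transitivity, let $\theta\sub\theta'$ and $\theta'\sub\theta''$ have outermost witnesses $r$ and $s$. We use $r*s$. For triples,
\[
p''\subseteq p'*s\subseteq p*r*s\quad\text{and}\quad q*r*s\subseteq q'*s\subseteq q''.
\]
For function types, $\sigma''\sub\sigma'\circ s\sub\sigma\circ(r*s)$ and $\tau\circ(r*s)\sub\tau'\circ s\sub\tau''$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop:nf}
For types whose $\otimes$-invariants lie in $\cA$, we have $\theta\preceq_\cA\theta'$ if and only if $\nf(\theta)\sub\nf(\theta')$. Moreover,
\[
\sigma_1\to\dots\to\sigma_k\to\ty pq\ \sub\ \sigma'_1\to\dots\to\sigma'_k\to\ty{p'}{q'}
\]
holds if and only if some $r\in\cA$ satisfies $p'\subseteq p*r$, $\,q*r\subseteq q'$, and $\sigma'_j\sub\sigma_j\circ r$ for all $j$.
\end{prop}
\begin{proof}
From left to right we check each rule. The distribution rules do not change $\nf$. The rule for triples and the rule for $\to$ hold with witness $\emp$, and the rule for $\Pi$ holds by definition. Lemma~\ref{lem:basic} covers the rest. From right to left we use induction on shapes. If $r$ is the outermost witness, then $\theta\preceq\theta\otimes r\simeq\theta\circ r$, and $\theta\circ r\preceq\theta'$ follows by the rule for triples or for $\to$. The case of $\Pi$ uses the rule for $\Pi$. This derivation contains only separating conjunctions of given assertions and witnesses, so it is first-order if they are.

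For the second statement, unfolding $\sub$ gives witnesses $r_1,\dots,r_{k+1}$ with $\sigma'_j\sub\sigma_j\circ(r_1*\dots*r_j)$. By Lemma~\ref{lem:basic}, their full product can serve as $r$. Conversely, take $r_1=r$ and let the others be $\emp$.
\end{proof}

These proofs use only that assertions form an ordered commutative monoid, in a way that is preserved by enlarging the scope. They therefore also apply to intuitionistic assertions, with unit $\true$.

As an example, two types of order at most two, without $\Pi$, are related exactly when there are $r,y_1,\dots,y_k$ with
\begin{equation}\label{eq:two}
p'\subseteq p*r,\quad q*r\subseteq q',\quad p_j*r\subseteq p'_j*y_j,\quad q'_j*y_j\subseteq q_j*r,
\end{equation}
where $\sigma_j=\ty{p_j}{q_j}$ and $\sigma'_j=\ty{p'_j}{q'_j}$. At order three, an argument of $\sigma_j$ receives the frame $r$ and then a frame $t$ of its own. This produces the product $r*t$.

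\section{Undecidability}\label{sec:undec}

Both reductions in this section start from deterministic two-counter machines with counters $c_1,c_2$, initially zero. An instruction increments a counter, or tests a counter for zero and decrements it if it is not, or accepts, or rejects. We use the standard fact that no decidable set contains all accepting machines and no rejecting machine~\cite{Min67}.

\subsection{Constraints on Sets of Numbers}

A \emph{system} has finitely many variables ranging over subsets of $\N$. It consists of one constraint $0\in S$ and finitely many constraints of the forms
\[
X\subseteq e\qquad\text{and}\qquad X+\{1\}\subseteq Y,
\]
where $e$ is built from variables, $\emptyset$, $\{0\}$ and $\{1\}$ by $\cup$, $\cap$ and $+$. A solution is \emph{finite} if all its sets are finite.

Call a set of numbers \emph{regular} if the ternary notations of its elements form a regular language. We need the following theorem of Je\.z, stated for conjunctive grammars in Okhotin's binary normal form.

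\begin{thm}[\cite{Jez08,Okh01}]\label{thm:jez}
For each regular set $R$ of positive integers there are sets $L_1=R,L_2,\dots,L_k$ of positive integers that satisfy equations $L_i=e_i(L_1,\dots,L_k)$ of the following form. Each $e_i$ is a finite union, and each term of the union is $\{1\}$ or an intersection of sums $L_j+L_l$.
\end{thm}

Suppose that sets $X_i$ of positive integers satisfy $X_i\subseteq e_i(X_1,\dots,X_k)$. Then $n\in X_i$ implies $n\in L_i$, by induction on $n$. So, for a fresh variable $W$, the constraints $X_i\subseteq e_i\cap(\{1\}+W)$ force $X_1\subseteq R$, and they have a solution with $X_1=R$. Since expressions are monotone, we may use finitely many fixed regular sets as abbreviations in right-hand sides. If such a set contains $0$, we add $\{0\}$ separately.

\begin{lem}\label{lem:system}
From a two-counter machine one can compute a system that has a finite solution if the machine accepts, and no solution if it rejects.
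\end{lem}
\begin{proof}
We first replace the counters by three \emph{heads} $a=(a_0,a_1,a_2)\in\N^3$, with $c_j=a_0-a_j$. The instruction \emph{shift $j$} decreases $a_j$ by one. If $a_j=0$, the run stops instead, and we say that it \emph{starves}. The instruction \emph{test $j$} branches on $a_0=a_j$. We increment $c_j$ by shifting head $j$, and decrement it by shifting the other two heads. From $(n,n,n)$, the resulting program follows the machine unless it starves. If the machine halts, the program does not starve for large $n$.

Encode $a$ by $\code a=3^{3a_0}+3^{3a_1+1}+3^{3a_2+2}$. The following sets are regular:
\begin{itemize}
\item the set $\mathit{Code}$ of all codes;
\item the sets $\mathit{Eq}_j$, $\mathit{Ne}_j$ and $\mathit{Bot}_j$ of codes with $a_0=a_j$, with $a_0\neq a_j$, and with $a_j=0$;
\item the set $\mathit{Init}$ of codes of triples $(n,n,n)$, and its complement $\overline{\mathit{Init}}$;
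\item the sets $\mathit{Step}_j=\{26\cdot3^{3m+j}\mid m\in\N\}$.
\end{itemize}
We claim that
\begin{equation}\label{eq:step}
\code a\in\{\code{a'}\}+\mathit{Step}_j\iff a'\text{ results from $a$ by shift $j$}.
\end{equation}
The left side says that $\code a+3^{3m+j}=\code{a'}+3^{3(m+1)+j}$ for some $m$. No power of three occurs more than twice on either side, so the equation holds exactly when the two multisets of exponents agree. Comparing exponents modulo $3$, this means $a_i=a'_i$ for $i\ne j$, $a_j=m+1$ and $a'_j=m$.

For each instruction label $\ell$ take variables $A_\ell,B_\ell\subseteq\mathit{Code}$. Add the following constraints, where $V$ stands for both $A$ and $B$:
\[
\begin{array}{ll}
\text{shift $j$, go to }\ell':&A_\ell\subseteq A_{\ell'}+\mathit{Step}_j,\quad B_\ell\subseteq(B_{\ell'}+\mathit{Step}_j)\cup\mathit{Bot}_j;\\
\text{test $j$, go to $\ell'$ or }\ell'':&V_\ell\subseteq(\mathit{Eq}_j\cap V_{\ell'})\cup(\mathit{Ne}_j\cap V_{\ell''});\\
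\text{reject}:&V_\ell\subseteq\emptyset.
\end{array}
\]
Finally, with $\ell_0$ the initial label, add
\[
0\in S,\qquad S\subseteq(\overline{\mathit{Init}}\cup B_{\ell_0})\cap\bigl((\mathit{Init}\cap A_{\ell_0})\cup S'\bigr),\qquad S'+\{1\}\subseteq S.
\]

In any solution, \eqref{eq:step} shows that membership in the sets $A_\ell$, and in the sets $B_\ell$, is preserved along runs. Hence a run from $B_\ell$ never rejects, and a run from $A_\ell$ neither rejects nor starves. Suppose that the machine rejects. Every run from $\mathit{Init}$ rejects or starves, so $\mathit{Init}\cap A_{\ell_0}=\emptyset$. Then $S\subseteq S'$, so $S=\N$, and so $\mathit{Init}\subseteq B_{\ell_0}$. This is impossible, because the run from $(n,n,n)$ rejects for large $n$.

Suppose that the machine accepts. Let $A_\ell$ be the set of codes from which the program, started at $\ell$, accepts. Let $B_\ell$ be the set of those from which it does not reject. Choose $b\in\mathit{Init}\cap A_{\ell_0}$, and put $S=[0,b]$ and $S'=[0,b-1]$. This is a solution. Now expand the regular abbreviations and intersect every variable with $[0,b]$. Whether $n\in e$ depends only on the numbers up to $n$, so all constraints $X\subseteq e$ still hold. The other two constraints are unaffected.
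\end{proof}

\subsection{The Third-order Frame Rule}

We first flatten a system. Introduce a variable $X_e$ for each subexpression $e$, bounded above by the corresponding operation on the variables for its immediate subexpressions. An intersection gives two inclusions. The result has variables $X_1,\dots,X_m$ and three distinct indices $z,u,s$ with
\begin{equation}\label{eq:base}
X_z=\{0\},\qquad X_u\subseteq\{1\},\qquad0\in X_s.
\end{equation}
Its other constraints have the three forms in the table below, where $J$ may be empty. By monotonicity, a solution of the flat system restricts to a solution of the original one. Conversely, a finite solution extends to a finite solution by giving $X_e$ the value of $e$.

Let $K=[1]*\dots*[m]$, and let $K_a$ be the same product without $[a]$. The $j$-th constraint gives two types:
\[
\begin{array}{l|l|l}
\text{constraint}&\sigma_j&\sigma'_j\\\hline
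X_a\subseteq\bigcup_{b\in J}X_b&\ty{K_a}\emp&\ty{\bigvee_{b\in J}K_b}\emp\\
X_a+\{1\}\subseteq X_b&\ty{K_a*\one}\emp&\ty{K_b}\emp\\
X_a\subseteq X_b+X_c&\ty{K_b}{K_z}\to\ty\emp\emp&\ty{K_a}{K_c}\to\ty\emp\emp
\end{array}
\]
Put $Q=(K_z*\one)\vee K_u\vee(K*\one*\one)$, and
\begin{align*}
\theta&=\sigma_1\to\dots\to\sigma_k\to\ty\emp Q,\\
\theta'&=\sigma'_1\to\dots\to\sigma'_k\to\ty{[z]\vee[s]}{K*\one}.
\end{align*}
The idea is that the hidden invariant records $n\in X_a$ by owning cell $a$ together with $n$ unnamed cells. Conjoining $K_a$ selects the part of the invariant that belongs to $X_a$, because all other parts overlap with $K_a$.

\begin{lem}\label{lem:enc}
If $\theta\preceq_{\mathsf{All}}\theta'$, the flat system has a solution. If it has a finite solution, then $\theta\preceq\theta'$ is derivable with bounded invariants.
\end{lem}
\begin{proof}
We unfold the subtyping by Proposition~\ref{prop:nf}. It holds if and only if there is a witness $r$ with
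\begin{equation}\label{eq:root}
[z]\vee[s]\subseteq r,\qquad Q*r\subseteq K*\one,
\end{equation}
that satisfies, for each constraint, the condition belonging to its form:
\begin{gather}
K_a*r\subseteq\textstyle\bigvee_{b\in J}K_b*r,\label{eq:un}\\
K_a*\one*r\subseteq K_b*r,\label{eq:inc}\\
\exists t.\quad K_a*r\subseteq K_b*r*t\ \text{ and }\ K_z*r*t\subseteq K_c*r.\label{eq:sum}
\end{gather}
Here we have eliminated the outermost witness $y$ for $\sigma'_j\sub\sigma_j\circ r$. For the first two forms the postconditions require $y\subseteq r$, so $y=r$ is the best choice. For the third form the result triples force $y=r$.

Suppose that $r$ exists. Call a heap \emph{unnamed} if its domain avoids $\{1,\dots,m\}$, and define
\[
X_a=\{\,|g|\mid g\text{ is unnamed and }[a]\cdot g\in r\,\}.
\]
The first part of \eqref{eq:root} gives $0\in X_z$ and $0\in X_s$. Every heap in $K*\one$ has $m+1$ cells. Counting cells for the three disjuncts of $Q$ therefore shows that $X_z\subseteq\{0\}$, that $X_u\subseteq\{1\}$, and that \emph{$r$ contains no unnamed heap}.

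For unnamed $g$, we have $K\cdot g\in K_a*r$ exactly when $[a]\cdot g\in r$. Hence \eqref{eq:un} and \eqref{eq:inc} give their constraints. For \eqref{eq:sum}, let $[a]\cdot g\in r$ with $g$ unnamed. Then $K\cdot g\in K_b*r*t$, so $[b]\cdot g\in r*t$. The part in $r$ is not unnamed, so $g=g_1\cdot g_2$ with $[b]\cdot g_1\in r$ and $g_2\in t$. Since $[z]\in r$, we have $K\cdot g_2\in K_z*r*t\subseteq K_c*r$. Thus $|g|=|g_1|+|g_2|\in X_b+X_c$.

Conversely, given a finite solution, take the bounded assertion
\[
r=\bigvee_a\,[a]*\one^{X_a},
\]
and take $t=\one^{X_c}$ in \eqref{eq:sum}. Then $K_a*r=K*\one^{X_a}$ and $K*r=\emptyset$. After this substitution, each of \eqref{eq:root}--\eqref{eq:sum} follows from \eqref{eq:base} or from the corresponding constraint. For instance,
\[
K_b*r*t=K*\one^{X_b+X_c}\quad\text{and}\quad K_z*r*t=K*\one^{X_c}=K_c*r.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:third}
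Let $\cA$ be any invariant class that contains the bounded assertions. Then $\preceq_\cA$ is undecidable on types of order at most three without $\Pi$, all of whose assertions are bounded. In particular, so are subtyping and type checking in the main system of~\cite{BTY06}.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:system} and~\ref{lem:enc}, an accepting machine yields $\theta\preceq_\cA\theta'$. A rejecting machine yields $\theta\not\preceq_{\mathsf{All}}\theta'$, and hence $\theta\not\preceq_\cA\theta'$.
\end{proof}

\subsection{Sound Extensions}

Theorem~\ref{thm:third} is about derivability, so one might hope to escape it by adding rules. We now show that a slightly richer assertion language rules this out. Let $\tok_j=\exists x.\,x\mapsto j$ for $j=1,2$. For $c\in\N^2$, let $\tok^c$ be the separating conjunction of $c_1$ copies of $\tok_1$ and $c_2$ copies of $\tok_2$.

Call a pair of closed types $(\theta,\theta')$ \emph{unsound} if, after adding the axiom $\theta\preceq\theta'$, some closed command has a type $\ty pq$ although it can take a heap in $p$ to a heap outside $q$. Let
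\[
\theta_0=\ty\emp\emp\to\ty\emp\emp.
\]

\begin{thm}\label{thm:ext}
Consider the types $\theta'=\ty FG\to\ty PQ$ whose assertions are ground, except that they may use the atoms $\tok_1$ and $\tok_2$. No decidable set contains all such $\theta'$ with $\theta_0\preceq_{\mathsf{FO}}\theta'$ and none for which $(\theta_0,\theta')$ is unsound.
\end{thm}
\begin{proof}
We turn a machine, whose first instruction does not halt, into a game. The \emph{positions} are the labels of the machine, including $\mathit{acc}$ and $\mathit{rej}$, and two more positions $z_1,z_2$. A \emph{move} $\mu$ has a source position, a cost in $\N^2$, and a set of \emph{replies}. Each reply consists of a position and a gain in $\N^2$. With $e_1,e_2$ the unit vectors, the moves are:
\[
\begin{array}{l|l|l|l}
\text{source}&\text{move}&\text{cost}&\text{replies}\\\hline
\text{increment $c_j$, go to }\ell'&\text{inc}&0&(\ell',e_j)\\
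\text{test $c_j$, go to $\ell'$ if zero, else }\ell''&\text{zero}&0&(\ell',0),\ (z_j,0)\\
&\text{dec}&e_j&(\ell'',0),\ (\mathit{acc},0)\\
\ell\in\{\mathit{acc},\mathit{rej},z_1,z_2\}&\text{idle}&0&(\ell,0)
\end{array}
\]
A \emph{configuration} is a pair $(\ell,c)$ with $c\in\mathbb Z^2$. A move $\mu$ from $\ell$ with reply $(\ell',g)$ leads to $(\ell',c-\mathrm{cost}\,\mu+g)$. A configuration is \emph{good} if $c\ge0$, $\ell\ne\mathit{rej}$, and $c_j=0$ whenever $\ell=z_j$.

Give each position and each move its own address. Let $H$ be the separating conjunction of $[\mu]$ over all moves, and let $H_\mu$ omit $[\mu]$. Define
\begin{align*}
F&=\textstyle\bigvee_\mu H_\mu*[\mathrm{source}\,\mu]*\tok^{\mathrm{cost}\,\mu},\\
G&=\textstyle\bigvee_\mu\bigvee_{(\ell,g)\text{ a reply to }\mu}H_\mu*[\ell]*\tok^g,\\
P&=H*[\ell_0],\\
Q&=\textstyle\bigvee_{\ell\notin\{\mathit{rej},z_1,z_2\}}([\ell]*\true)\ \vee\ \bigvee_j\bigl(([z_j]*\true)\wedge\neg(\tok_j*\true)\bigr).
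\end{align*}
For $c\ge0$, a heap in $H*[\ell]*\tok^c$ satisfies $Q$ exactly when $(\ell,c)$ is good.

\emph{If the machine accepts, then $\theta_0\preceq_{\mathsf{FO}}\theta'$.} Let $W$ consist of the configurations of the run, together with the results of all replies to the moves made in the run. This set is finite and its elements are good. Each $(\ell,c)\in W$ has a move $\mu_{\ell,c}$, of cost at most $c$, all of whose replies lead into $W$. Put
\[
r=\bigvee_{(\ell,c)\in W}H*[\ell]*\tok^c,\qquad
y=\bigvee_{(\ell,c)\in W}[\mu_{\ell,c}]*\tok^{c-\mathrm{cost}\,\mu_{\ell,c}}.
\]
Then $P\subseteq r\subseteq Q$ and $r\subseteq F*y$. Also $G*y\subseteq r$, because $H_{\mu'}*[\mu]=\emptyset$ unless $\mu'=\mu$. These are the conditions \eqref{eq:two}.

\emph{If the machine rejects after $n$ steps, then $(\theta_0,\theta')$ is unsound.} For $0\le t\le n$, let $W_t$ consist of the configuration of the run after $n-t$ steps, and of the following configurations with $c\in[-n,n]^2$: all $(z_j,c)$ with $c_j>0$, and all $(\mathit{acc},c)$ with $c\not\ge0$. No element of $W_0$ is good. Write $t^-=\max(t-1,0)$. Every move from an element of $W_t$ has a reply that leads into $W_{t^-}$. Indeed, a wrong ``zero'' is answered by $z_j$, a wrong ``dec'' by $\mathit{acc}$, and every other move by its first reply.

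Let $O(\ell,c)$ be the separating conjunction of $\tok^{(n,n)-c}$ and of all $[\ell']$ with $\ell'\neq\ell$. Take a fresh address $k$, and put
\[
I_t=\bigvee_{(\ell,c)\in W_t}O(\ell,c),\qquad I=\bigvee_{t=0}^n\,k\mapsto t*I_t.
\]
The disjunct of $F$ for $\mu$ overlaps with $O(\ell,c)$ unless $\mu$ has source $\ell$. In that case choose a reply $(\ell',g)$ that leads to $(\ell',c')\in W_{t^-}$. Regrouping the factors, the separating conjunction of that disjunct with $O(\ell,c)$ equals
\[
(H_\mu*[\ell']*\tok^g)*O(\ell',c').
\]
Hence $F*I_t\subseteq G*I_{t^-}$. It follows that
\[
\mathit{tick}=\mathsf{let}\ i=[k]\ \mathsf{in}\ \mathsf{ifz}\ i\ \mathsf{skip}\ ([k]:=i-1)
\]
has type $\ty{F*I}{G*I}$. To see this, apply the lookup rule with $p=\bigvee_t(i{=}t\wedge F*I_t)$, and frame the assignment with $p\wedge i{\ne}0$.

The term $L=\lambda f{:}\ty\emp\emp.\ f;\dots;f$, with $n$ calls, has type $\theta_0$. By the new axiom it has type $\theta'$, and hence $\theta'\otimes I$. So $L\ \mathit{tick}$ has type $\ty{P*I}{Q*I}$.

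Run this command on a heap that consists of the cells for all positions and moves, holding $0$, of $n$ cells holding $1$, of $n$ cells holding $2$, and of $k\mapsto n$. This heap satisfies $P*I$. The command sets cell $k$ to $0$ and changes nothing else. Suppose that the final heap satisfied $Q*I$. Its $I$-part would lie in $k\mapsto0*O(\ell,c)$ for some $(\ell,c)\in W_0$. Counting the cells that hold $1$ and $2$ gives $c\ge0$, and the remaining part lies in $H*[\ell]*\tok^c$. As this part satisfies $Q$, the configuration $(\ell,c)$ would be good, which it is not.

A decidable set as in the statement would thus separate accepting from rejecting machines.
\end{proof}

\section{Decidable Cases}\label{sec:dec}

Fix two types without $\Pi$ and $\otimes$ whose assertions are ground. By Proposition~\ref{prop:nf}, subtyping between them is the solvability of finitely many inclusions between products of their assertions and unknown witnesses. We show that the witnesses can be taken to have a simple form.

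\subsection{Uniform Predicates}

Let $C$ and $V$ be the finite sets of addresses and values that occur in the types, and fix an integer $v_\star\notin V$. The \emph{profile} of a heap $h$ is the pair $(s,n)$. Here $s$ is the restriction of $h$ to $C$, with values outside $V$ replaced by $v_\star$, and $n$ is the number of cells outside $C$. There are finitely many possible $s$.

A predicate $p$ is \emph{uniform} if membership depends only on the profile. It is then given by its \emph{components} $p_s\subseteq\N$. The splittings of a heap realize exactly the splittings of its profile. So products of uniform predicates are uniform, with
\begin{equation}\label{eq:comp}
(p*q)_s=\bigcup_{s=s_1\cdot s_2}(p_{s_1}+q_{s_2}).
\end{equation}
By induction, ground assertions over $C$ and $V$ are uniform, and their components are finite or cofinite and can be computed. In particular, ground entailment is decidable.

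Conversely, a uniform predicate with finite or cofinite components is ground. Indeed, ground assertions can say that cell $c$ holds a value outside $V$, that a heap avoids $C$, and that a heap has exactly, or at least, $n$ cells.

Fix a non-principal ultrafilter $U$ on locations. Write $\forall^Ua.\,\varphi(a)$ for $\{a\mid\varphi(a)\}\in U$. This quantifier commutes with all Boolean connectives, can be dropped when $a$ does not occur, and ignores finitely many exceptions. Let $s\langle a_1,\dots,a_n\rangle$ be $s$ extended with the cells $a_i\mapsto v_\star$. For an arbitrary predicate $p$, define the uniform predicate $\alpha(p)$ by
\[
n\in\alpha(p)_s\iff\forall^Ua_1\dots\forall^Ua_n.\ s\langle a_1,\dots,a_n\rangle\in p.
\]
Under these quantifiers we may assume that the $a_i$ are increasing and lie outside $C$.

\begin{lem}\label{lem:alpha}
The map $\alpha$ is monotone, fixes uniform predicates, and satisfies $\alpha(p*q)=\alpha(p)*\alpha(q)$. If $p$ is precise, then $\alpha(p)$ is precise and its components are subsets of $\{0\}$.
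\end{lem}
\begin{proof}
The first two claims are immediate. The heap $s\langle\vec a\rangle$ lies in $p*q$ exactly when, for some $s=s_1\cdot s_2$ and some partition of $\vec a$ into subsequences $\vec b$ and $\vec c$, we have $s_1\langle\vec b\rangle\in p$ and $s_2\langle\vec c\rangle\in q$. This is a finite disjunction of conjunctions. Moving the quantifiers inside and dropping the vacuous ones gives \eqref{eq:comp}.

Let $p$ be precise. If $n\in\alpha(p)_s$ with $n\ge1$, then for suitable $a_1,\dots,a_{n+1}$ both $s\langle a_1,\dots,a_n\rangle$ and $s\langle a_2,\dots,a_{n+1}\rangle$ lie in $p$. These are different subheaps of one heap, a contradiction. So the heaps in $\alpha(p)$ are those with a profile $(s,0)$ such that $s\in p$. If two of them are subheaps of one heap, so are the corresponding heaps $s$. These coincide by precision, so the two heaps have the same domain and are equal.
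\end{proof}

Consequently, applying $\alpha$ to a solution of the inclusions gives a uniform solution. To stay within the first-order language we need one more fact.

\begin{lem}\label{lem:fo}
If $p$ is a closed first-order assertion, then $\alpha(p)$ is ground.
\end{lem}
\begin{proof}
Fix $s$ and let $A=\{a_1,\dots,a_n\}$. A subheap of $s\langle\vec a\rangle$ is given by one of finitely many subheaps of $s$ and a subset of $A$. So $s\langle\vec a\rangle\in p$ is expressed by a sentence, independent of $n$, of the following kind. It has integer quantifiers, and \emph{restricted} quantifiers over elements and subsets of $A$. Its atoms are linear equations and memberships of element variables in set variables. We also allow linear congruences as atoms.

We remove the integer quantifiers, innermost first. Consider $\exists x.\,\psi$, where $\psi$ has only restricted quantifiers. Call $x$ \emph{exceptional} if it satisfies some equation $mx=t$ of $\psi$, with $m\neq0$, for some values in $A$ of the element variables bound in $\psi$. To say that there is an exceptional witness, take a disjunction over these equations. In each disjunct, quantify fresh copies of the bound variables of $t$ over $A$, require that $m$ divides $t$, substitute $t/m$ for $x$ in $\psi$, and clear denominators.

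Only finitely many $x$ are exceptional. For all others the equations that involve $x$ are false, so $\psi$ depends only on the residue of $x$ modulo the product of its moduli. Every residue has such representatives. Hence the existence of a non-exceptional witness is a finite disjunction over residues.

We are left with restricted quantifiers only. Under $\forall^Ua_1\dots\forall^Ua_n$, all $a_i$ have the same residue for each modulus that occurs, and this residue depends only on $U$. Also, an equation of the sentence holds of a tuple from $A$ only if it becomes an identity when equal arguments are identified. Otherwise it is a false equation between constants, or it determines the last $a_i$ with a nonzero coefficient from the earlier ones, and these finitely many values can be avoided.

So each arithmetic atom is equivalent to a Boolean combination of equalities between variables, independently of $n$. We obtain a monadic second-order sentence about a bare set of $n$ elements. Its truth value is constant for large $n$, so $\alpha(p)_s$ is finite or cofinite.
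\end{proof}

\subsection{Three Decision Procedures}

\begin{thm}\label{thm:dec}
On types without $\Pi$ and $\otimes$ whose assertions are ground, $\preceq_{\mathsf{FO}}$ coincides with $\preceq_{\mathsf{Grd}}$. Moreover:
\begin{enumerate}
\item $\preceq_{\mathsf{FO}}$ and $\preceq_{\mathsf{All}}$ are decidable on types of order at most two;
\item $\preceq_{\mathsf{Prec}}$ is decidable at all orders;
\item on types whose assertions are intuitionistic, $\preceq_{\mathsf{FO}}$ and $\preceq_{\mathsf{All}}$ coincide and are decidable at all orders.
\end{enumerate}
\end{thm}
\begin{proof}
The opening claim follows from Lemmas~\ref{lem:alpha} and~\ref{lem:fo}.

(1) We look for a uniform solution of \eqref{eq:two}, with arbitrary components for $\mathsf{All}$ and with finite or cofinite components for $\mathsf{FO}$. Each product contains at most one unknown. By \eqref{eq:comp}, the inclusions therefore compare unions of sets of the form $X+B$, where $X$ is unknown and $B$ is a known finite or cofinite set. The set $X+B$ is definable from $X$ in the monadic second-order logic of $(\N,<)$, and so is the property of being finite or cofinite. This logic is decidable~\cite{Buc62}.

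(2) By Lemma~\ref{lem:alpha}, it suffices to try the uniform predicates whose components are subsets of $\{0\}$. There are finitely many, and they are ground. Such a predicate is precise exactly when no two different $s$ with a nonempty component agree on their common domain. We check the inclusions for each choice of precise ones.

(3) Every product in the inclusions contains an assertion from one of the two types. So replacing each witness $r$ by $r*\true$ changes no product. Now apply $\alpha$. Each component of $\alpha(r)*\true$ has the form $\{n\mid n\ge t\}$ with $t\in\N\cup\{\infty\}$, so the new witnesses are ground. The given assertions have components of the same form. On these thresholds, \eqref{eq:comp} is a minimum of sums, and inclusion is $\ge$. Solvability is thus a sentence of Presburger arithmetic.
\end{proof}

\section{Type Inference}\label{sec:inf}

We now pass from subtyping to the existence of proofs for whole programs. Dependent types, allocation and recursion all return. The new difficulty is that a cell which has a name in one scope is unnamed in the enclosing scopes.

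\subsection{Finitary Programs}

Fix a finite set $D$ of data values, with $0\in D$. Variables now have one of two sorts. \emph{Pointer} variables range over locations and \emph{data} variables over $D$. Heaps store data values. The only pointer expressions are variables. Data expressions are built from data variables and constants by operations on $D$, given as tables.

Addresses in commands are pointers, while stored and tested values are data. The binders $\lambda i$ and $\Pi_i$ may have either sort. Recursion and higher types are unrestricted, and pointers may be aliased. For example, in
\[
\begin{array}{l}
\mathsf{fix}\ \lambda w.\lambda f.\ \mathsf{let}\ i=\mathsf{new}\ \mathsf{in}\ \mathsf{let}\ b=[i]\ \mathsf{in}\\
\qquad\mathsf{ifz}\ b\ \bigl(f;\mathsf{free}(i)\bigr)\ \bigl(w\,(f;[i]:=0);\ \mathsf{free}(i)\bigr)
\end{array}
\]
the argument at recursion depth $n$ has access to $n$ local cells. The term has type $\ty\true\true\to\ty\true\true$, by the second-order frame rule with the invariant $i\mapsto-*\true$ at the recursive call.

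In this section an \emph{assertion} is any function from the environments of its scope to intuitionistic predicates. We read $\emp$, $E\mapsto E'$, $E\mapsto-$ and $\one$ with an implicit $*\,\true$, also in the typing rules. A \emph{condition} is an equation or disequation between expressions of the same sort. An assertion is \emph{explicit} if it is built from these atoms and $\mathsf{false}$ by $*$, $\vee$, existential quantification over data, and conjunction with conditions.

A \emph{template} is a judgment $\Gamma\vdash M:\theta$ in which every assertion, including those in the annotations of $M$, is either explicit or a hole. It is \emph{provable} if the holes can be filled with assertions so that the judgment becomes derivable. The derivation may use arbitrary assertions.

\begin{lem}\label{lem:gen}
From a template one can compute in polynomial time a system of inclusions that is solvable exactly when the template is provable. The two sides of each inclusion are built from explicit and unknown assertions by $*$, conjunction with conditions, existential quantification over data, and reindexing, that is, enlarging the scope and substituting expressions for variables.
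\end{lem}
\begin{proof}
Subtyping preserves the shape of a type. So the template determines the shape of the type of every subterm, and these shapes have linear size. If they do not fit together, the template is unprovable.

In a derivation, replace all types by their normal forms and merge adjacent subsumptions. Each subterm is then typed by the rule for its outermost constructor, followed by one subsumption. Introduce an unknown for each hole, for each assertion in the types before and after these subsumptions, and for each assertion parameter of a rule. The scope of an unknown enforces the freshness conditions. Each rule yields equations of the stated form, which we write as pairs of inclusions. By Proposition~\ref{prop:nf}, each subsumption yields inclusions with further unknowns as witnesses.
\end{proof}

\subsection{Threshold Assertions}

Let $\ptr(\eta)$ be the set of values of the pointer variables in the environment $\eta$. The \emph{view} of a state $(\eta,h)$ records three things: the values of the data variables, the order and equalities among the pointer variables, and, for each pointer variable, whether its cell is in $h$ and what it holds. A scope has finitely many views.

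An assertion $p$ is a \emph{threshold assertion} if there is a function $t_p$ from views to $\N\cup\{\infty\}$ such that
\[
h\in p(\eta)\iff|\dom(h)\setminus\ptr(\eta)|\ \ge\ t_p(\mathrm{view}(\eta,h)).
\]
The functions that arise in this way are exactly those that do not increase when a cell is added to the view. This is what makes $p$ intuitionistic.

\begin{lem}\label{lem:flat}
There is a monotone, scope-preserving map from assertions to threshold assertions that fixes the explicit assertions and commutes with the operations of Lemma~\ref{lem:gen}.
\end{lem}
\begin{proof}
The map is the composite of two steps.

\emph{Step 1: forgetting addresses.} Let $l_1<\dots<l_n$ list $\ptr(\eta)\cup\dom(h)$. Let $(\eta_{\vec a},h_{\vec a})$ be the state obtained by renaming each $l_i$ to $a_i$. Define
\[
h\in p^\circ(\eta)\iff\forall^Ua_1\dots\forall^Ua_n.\ h_{\vec a}\in p(\eta_{\vec a}).
\]
Listing additional locations adds only vacuous quantifiers. So $p^\circ$ is intuitionistic, and $(-)^\circ$ commutes with reindexing. As in Lemma~\ref{lem:alpha}, it is monotone and commutes with $*$, finite unions and conjunction with conditions. Existential quantification over data is a finite union. The assertion $p^\circ$ is \emph{order-invariant}: it is unaffected by order-preserving renamings of the locations of a state. Order-invariant assertions, and in particular the explicit ones, are fixed.

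\emph{Step 2: forgetting unnamed cells.} An order-invariant assertion is a set of order types of finite states. The same order types occur over the positive integers and over $\mathbb Q$, and inclusions and our operations depend only on order types. We may therefore take locations to be rationals. Moving cells slightly then gives the following property of an order-invariant $p$.
\begin{quote}
$(\dagger)$ If $g\in p(\eta)$, and $Z$ is a finite set disjoint from $\ptr(\eta)$, then $p(\eta)$ contains a heap that avoids $Z$, has the same size as $g$, and has the same restriction to $\ptr(\eta)$.
\end{quote}
Write $g|_\eta$ for the restriction of $g$ to $\ptr(\eta)$, and define
\[
h\in p^\flat(\eta)\iff\exists g\in p(\eta).\ \ g|_\eta\subseteq h\ \text{ and }\ |g|\le|h|.
\]
We say that $g$ \emph{justifies} $h$. The least size of a heap $g\in p(\eta)$ with $g|_\eta\subseteq h$ depends only on the view of $(\eta,h)$, by order-invariance. So $p^\flat$ is a threshold assertion. The map is monotone, and commutes with unions, quantification over data and conjunction with conditions.

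For reindexing, let $\eta_0$ be the environment induced by $\eta$ on the scope of $p$. Then $\ptr(\eta_0)\subseteq\ptr(\eta)$. We must compare the requirements $g|_\eta\subseteq h$ and $g|_{\eta_0}\subseteq h$, for $g\in p(\eta_0)$. The first implies the second. The second can be turned into the first by $(\dagger)$, with $Z=\ptr(\eta)\setminus\ptr(\eta_0)$.

For $*$, suppose that $g_1\in p(\eta)$ and $g_2\in q(\eta)$ justify disjoint heaps $h_1$ and $h_2$. Then $g_1|_\eta$ and $g_2|_\eta$ are disjoint. By $(\dagger)$, with $Z=\dom(g_1)\setminus\ptr(\eta)$, we may assume that $g_1$ and $g_2$ are disjoint. Then $g_1\cdot g_2$ justifies $h_1\cdot h_2$.

Conversely, suppose that $g_1\cdot g_2$ justifies $h$, with $g_1\in p(\eta)$ and $g_2\in q(\eta)$. Put the cells of $g_i|_\eta$ into $h_i$. Since $|h|\ge|g_1|+|g_2|$, the other cells of $h$ can be distributed so that $|h_i|\ge|g_i|$ for both $i$. Then $g_i$ justifies $h_i$. Hence $(p*q)^\flat=p^\flat*q^\flat$.

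Finally, every heap in $p(\eta)$ justifies itself. A heap justified by a member of $E\mapsto E'$ or $E\mapsto-$ contains the same cell at $E$, because $E$ is a pointer variable. A heap justified by a nonempty heap is nonempty. So the atoms are fixed, and therefore so are all explicit assertions.
\end{proof}

\begin{thm}\label{thm:inf}
Provability of templates is decidable in nondeterministic exponential time. Every provable template has a derivation in which all assertions are threshold assertions.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:flat}, a template is provable exactly when its inclusions have a solution in threshold assertions. Represent each unknown, and each subexpression, by its table of thresholds. The number of views is at most exponential in the size of the template. The operations act on tables as follows.
\begin{itemize}
\item The threshold of $p*q$ is the minimum of $t_p(w_1)+t_q(w_2)$ over the ways of dividing the cells of the view into $w_1$ and $w_2$.
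\item Disjunction and quantification over data are minima. Conjunction with a condition sets the threshold to $\infty$ where the condition fails.
\item Reindexing $p$ gives $\max(t_p(w_0)-d,0)$ at a view $w$. Here $w_0$ is the induced view, and $d$ is the number of cells of $w$ that are unnamed in $w_0$.
\item An inclusion $p\subseteq q$ means that $t_p\ge t_q$ at every view.
\end{itemize}
We also require that the tables of unknowns do not increase when a cell is added to a view. After guessing which entries are $\infty$, we have an existential Presburger sentence of exponential size. Truth of such sentences is in NP.
\end{proof}

If the template does not mention $\one$, we can omit the clause $|g|\le|h|$ from Step 2. The same argument then gives thresholds in $\{0,\infty\}$. So a provable program has a proof whose assertions mention only the variables in scope, their cells, and comparisons between their addresses.

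\section{Related Work}

The type system that we study is due to Birkedal, Torp-Smith and Yang~\cite{BTY06}, who proved it sound and coherent. It generalizes the second-order rule of~\cite{OYR04}. Later work added parametricity~\cite{BY08}, hidden state in direct style~\cite{Pot08}, and higher-order store~\cite{SBRY11}. Recent completeness theorems for separation logic, such as~\cite{ZGT26}, show that proofs exist, which is a different matter from finding them.

Inference of ordinary frames is central to symbolic execution and bi-abduction~\cite{BCO05,CDOY11}. Sound procedures have been given for synthesizing resource invariants~\cite{CDV09} and unknown predicates~\cite{LGQC14}. The closest decidability result that we know is by Charlton and Reus~\cite{CR09}, for a class of entailments between symbolic heaps with a limited use of nested triples. We know of no earlier decidability or undecidability theorem for subtyping with higher-order frame rules.

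Entailment for quantifier-free assertions was shown decidable by Calcagno, Yang and O'Hearn~\cite{CYO01}. Propositional separation logic with propositional variables~\cite{BK14} and the logic of bunched implications~\cite{GJKR26} are undecidable. These are results about the assertion logic. In Theorem~\ref{thm:third} every single entailment is decidable, and the difficulty comes from the typing rules, much as in Pierce's theorem on bounded quantification~\cite{Pie94}.

The idea of computing on positional notations with unions, intersections and sums of sets belongs to Je\.z and Okhotin~\cite{Jez08,JO10}. Lemma~\ref{lem:system} is a variant of their undecidability results, arranged so that it separates finite solvability from unsolvability. Checking a zero test on a side branch, as in Theorem~\ref{thm:ext}, is familiar from linear logic~\cite{LMSS92}. The elimination of integer quantifiers in Lemma~\ref{lem:fo} follows the natural-active collapse of database theory~\cite{BL00}, and the use of ultrafilters to make sets homogeneous is standard in Ramsey theory.

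Clarke~\cite{Cla79} showed that higher-order recursion with local variables makes halting undecidable over finite data. Kobayashi~\cite{Kob25} gives further results of this kind, and a type discipline under which reachability is decidable. Theorem~\ref{thm:inf} decides provability instead of correctness, and places no restriction on how closures share cells.

\section{Conclusion and Future Directions}

We have shown that subtyping with higher-order frame rules is undecidable over ground assertions, and that bounding the order by two, requiring precise invariants, or using intuitionistic assertions each makes it decidable. With two kinds of unnamed cells, no sound extension is decidable. For finitary programs and intuitionistic assertions, the entire search for a proof can be automated.

Our results have limits. Theorem~\ref{thm:third} concerns the rules of~\cite{BTY06}, and we do not know whether those rules have a decidable sound extension on ground types. Theorem~\ref{thm:ext} excludes this only for the richer language. Theorem~\ref{thm:inf} does not cover pointers stored in the heap, and we have proved no matching lower bound. Two further cases remain open: provability of unannotated finitary programs with classical assertions, and intuitionistic subtyping with several kinds of unnamed cells.

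\end{document}
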